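\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\en}{\mathrm{end}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Exact DAG Covers for Structured Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(t,g,\mu)$-DAG cover of a weighted digraph $G$ consists of $g$ DAGs, with $\mu$ edges outside $G$, that never underestimate a distance and together approximate every distance within a factor $t$. Using Steiner points, Bhore, Chang, Conroy, Filtser, Oh, Wein, and Zheng [ESA 26] obtained $(1+\eps,2,O(n\eps^{-1}\log^2 n\log\Phi))$-DAG covers for planar digraphs of aspect ratio $\Phi$, and $(1,2,O(n\cdot\tw\cdot\log n))$-DAG covers for digraphs of treewidth $\tw$.

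We determine the optimal size of an exact cover by two DAGs in both families. Every planar digraph, and every digraph excluding a fixed minor, has a Steiner $(1,2,O(n\log n))$-DAG cover, and some planar digraphs require $\Omega(n\log n)$ extra edges. For treewidth $\tw$ the answer is $\Theta(n\cdot\tw)$, and the two DAGs can have treewidth $O(\tw)$.

We also show that sparsity alone is not enough. For all constants $t$ and $g$, some bounded degree digraphs require $n^{1+\Omega(1/(tg))}$ extra edges, even with Steiner points.
\end{abstract}

\tableofcontents

\section{Introduction}

A tree cover represents the distances of an undirected graph by a few trees. No tree may shorten a distance, and each distance must be nearly correct in one of them. Tree covers originate in Euclidean geometry \cite{ADMSS95} and are especially effective on structured inputs. For example, $O_\eps(1)$ trees give stretch $1+\eps$ for every planar graph \cite{CCLMST23}.

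For digraphs, Assadi, Hoppenworth, and Wein \cite{AHW25} proposed to replace the trees by directed acyclic graphs (DAGs). The DAGs may use edges that are absent from the input, and the number of such edges is a third parameter, next to the stretch and the number of DAGs. Improving on \cite{AHW25}, Filtser \cite{Fil26} covered every $m$-edge digraph with $O(\log n)$ DAGs, stretch $\tilde O(\log n)$, and $\tilde O(m)$ extra edges.

\subsection{Our Setting: Exact Covers by Two DAGs}

Bhore et al.\ \cite{BCC26} allowed the DAGs to contain new vertices, called Steiner points. They showed that two DAGs of near-linear size then suffice for planar digraphs and for digraphs of bounded treewidth. This is the smallest possible number of DAGs for a digraph with a cycle.

Their planar cover is built on Thorup's path separators \cite{Tho04}, so it is approximate and its size depends on the aspect ratio. They asked whether the aspect ratio can be removed, and whether $n^{1+o(1)}$ extra edges can give exact distances. More generally, they posed the following problem.
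\begin{quote}
\emph{How many extra edges do two DAGs need in order to preserve all distances of a planar digraph exactly?}
\end{quote}
We show that the answer is $\Theta(n\log n)$. The upper bound is a short argument based on vertex separators. Most of the paper is devoted to the lower bound, which must handle arbitrary Steiner points and arbitrary edge weights in the DAGs.

\subsection{Our Results}

We use the definition of \cite{AHW25,BCC26}.

\begin{definition}[DAG cover]
Let $G=(V,E,w)$ be a weighted digraph. Weighted DAGs $D_1,\dots,D_g$, each containing $V$, form a \emph{$(t,g,\mu)$-DAG cover} of $G$ if
\begin{itemize}
\item (domination) $d_{D_i}(u,v)\ge d_G(u,v)$ for all $i$ and all $u,v\in V$;
\item (stretch) $\min_i d_{D_i}(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$;
\item (sparsity) $|\bigcup_i E(D_i)\setminus E|\le\mu$.
\end{itemize}
In a \emph{non-Steiner} cover every DAG has vertex set $V$. A \emph{Steiner} cover may use further vertices.
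\end{definition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|l|l|}
\hline
Family & Steiner? & Stretch & \# DAGs & \# Extra edges & Ref.\\ \hline
Treewidth $\tw$ & no & $1$ & $O(\log n)$ & $O(n\cdot\tw\cdot\log^2n)$ & \cite{BCC26}\\
 & no & $1$ & $O(\log n)$ & $O(n\cdot\tw)$ & Theorem~\ref{thm:nonsteiner}\\
 & yes & $1$ & $2$ & $O(n\cdot\tw\cdot\log n)$ & \cite{BCC26}\\
 & yes & $1$ & $2$ & $\Theta(n\cdot\tw)$ & Theorems~\ref{thm:tw}, \ref{thm:twlb}\\ \hline
Planar & yes & $1+\eps$ & $2$ & $O(n\eps^{-1}\log^2n\log\Phi)$ & \cite{BCC26}\\ \hline
Planar, and & yes & $1$ & $2$ & $\Theta(n\log n)$ & Theorems~\ref{thm:planar}, \ref{thm:planarlb}\\
minor-free & no & $1$ & $O(\log n)$ & $O(n\log n)$ & Theorem~\ref{thm:nonsteiner}\\ \hline
Bounded degree & yes & $t$ & $g$ & at least $n^{1+\Omega(1/(tg))}$ & Theorem~\ref{thm:general}\\ \hline
\end{tabular}
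\caption{Previous and new bounds. Here $\Phi$ is the ratio of the largest finite distance to the smallest positive one. The treewidth lower bound is for $\tw$ above a constant. In the last row $t$ and $g$ are constants.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} compares our bounds with those of \cite{BCC26}.

\paragraph{Treewidth.} Theorem~\ref{thm:tw} gives two exact DAGs with $O(n\cdot\tw)$ edges and treewidth $O(\tw)$. The previous bound on the treewidth was $O(\tw\log n)$, so this answers the treewidth part of Problem~2 in \cite{BCC26}. No constant number of DAGs can achieve a smaller size (Theorem~\ref{thm:twlb}). The same size is possible without Steiner points, using $O(\log n)$ DAGs (Theorem~\ref{thm:nonsteiner}).

\paragraph{Planar.} Our main result is that the optimal size of an exact cover by two DAGs is $\Theta(n\log n)$ (Theorems~\ref{thm:planar} and~\ref{thm:planarlb}). This settles Problems~3 and~4 in \cite{BCC26}. The upper bound holds for every proper minor-closed family. The lower bound holds for a directed triangular grid of polynomial aspect ratio.

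\paragraph{General digraphs.} Problem~1 in \cite{BCC26} points out that $(t,g,\tilde O(m))$-DAG covers had not been ruled out even for constant $t$ and $g$. Theorem~\ref{thm:general} rules them out, with or without Steiner points.

\subsection{Related Work}

\paragraph{Separators and shortcuts.} Adding all edges inside the pieces of a separator hierarchy is an old idea. It appears in nested dissection \cite{LRT79}, in Cohen's shortest path algorithm \cite{Coh96}, and in contraction hierarchies \cite{BBWZZ25}, and it is known to create $O(n\log n)$ edges in planar graphs. Our upper bounds rest on this idea. What we add is an arrangement of these edges into few DAGs in which each original vertex occurs once.

\paragraph{DAG projections and Steiner shortcuts.} Haeupler, Jiang, and Saranurak \cite{HJS26} approximate the distances of any digraph with polynomial integer weights within $1+o(1)$ by one DAG of size $m^{1+o(1)}$. There a path may start and end at any of several copies of a vertex. Theorem~\ref{thm:general} shows that this freedom matters. Bernstein et al.\ \cite{BFHHS26} prove lower bounds on the depth of sparse Steiner shortcuts. Their hard instances are acyclic, so they have trivial DAG covers.

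\paragraph{Lower bound techniques.} Gaussian elimination on a grid creates $\Omega(n\log n)$ fill \cite{HMR73}, but that bound applies only to elimination orders. Our charging over dyadic intervals of an order follows the pattern of Wilber \cite{Wil89} and of P\u{a}tra\c{s}cu and Demaine \cite{PD06}. Our random deletion step is in the spirit of Hansel's lemma \cite{Han64}. Gowers and Long \cite{GL21} obtained a power saving for another ordered grid problem from an extremal counterexample, and we use an entropy version of that strategy. Expanders of high girth were used for distance oracle lower bounds in \cite{SVY09}.

\section{Preliminaries}

Logarithms are base $2$. Edges of $G$ have positive real weights, and edges of a DAG have nonnegative real weights. Planarity, minors, and treewidth refer to the underlying undirected graph. Our upper bounds count all edges of the DAGs. Our lower bounds let every DAG use the edges of $G$ for free, with any weights. In particular, each DAG of a cover has at most $\mu+|E|$ edges.

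\paragraph{Treewidth.} A \emph{tree decomposition} assigns a bag $B_x\subseteq V$ to each node $x$ of a tree. The ends of every edge must share a bag, and the bags containing any vertex must form a nonempty subtree. Its \emph{width} is $\max_x|B_x|-1$, and we call $\sum_x|B_x|^2$ its \emph{cost}. Our trees are rooted, and each internal node has two children. We write $\home(v)$ for the highest node whose bag contains $v$. We use the following standard fact.
\begin{equation}\label{eq:sep}
\text{If $y$ lies on the tree path from $x$ to $z$, then every path from $B_x$ to $B_z$ meets $B_y$.}
\end{equation}
The next lemma is a routine variant of \cite{LRT79,Bod88}. We prove it in Appendix~\ref{app:dec}.

\begin{lemma}\label{lem:dec}
An $n$-vertex graph of treewidth $\tw\ge1$ has a tree decomposition of depth $O(\log n)$, width $O(\tw)$, and cost $O(n\cdot\tw)$. An $n$-vertex $K_r$-minor-free graph has one of depth $O(\log n)$ and cost $O(r^3n\log n)$.
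\end{lemma}

\paragraph{Expanders.} Two of our lower bounds use the following graphs.

\begin{lemma}\label{lem:exp}
There are constants $c_0,c_1>0$ and an infinite sequence of integers $n$, with bounded ratios between consecutive terms, for which the following holds. There is a $14$-regular $n$-vertex graph $X$ of girth at least $c_1\log n$ with a perfect matching $M$ such that, in $X_0=X-M$, every set of at least $\delta n$ vertices has at least $0.9n$ vertices within distance $c_0\log(2/\delta)$.
\end{lemma}
\begin{proof}
Lubotzky, Phillips, and Sarnak \cite{LPS88} construct bipartite $14$-regular graphs of such sizes, with girth $\Omega(\log n)$ and second eigenvalue at most $2\sqrt{13}$. Remove any perfect matching. The result is $13$-regular with second eigenvalue at most $2\sqrt{13}+1<8.3$. So a set $A$ with $|A|\le0.9n$ has at least $0.47|A|$ leaving edges, and hence at least $|A|/30$ outside neighbors.
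\end{proof}

\paragraph{Entropy.} We write $H$ for entropy, $I$ for mutual information, and $D(\cdot\|\cdot)$ for relative entropy. Pinsker's inequality gives $|p(T)-q(T)|\le\sqrt{D(p\|q)/2}$ for every event $T$.

\section{Non-Steiner DAG Covers}

We start with covers that use no Steiner points. The number of DAGs below is optimal, since a bidirected star needs $\Omega(\log n)$ DAGs when $\mu\le n^{2-\Omega(1)}$ \cite[Theorem~1]{BCC26}.

\begin{theorem}\label{thm:nonsteiner}
Every $n$-vertex digraph of treewidth $\tw$ has a non-Steiner $(1,O(\log n),O(n\cdot\tw))$-DAG cover. Every $K_r$-minor-free one has a non-Steiner $(1,O(\log n),O(r^3n\log n))$-DAG cover.
\end{theorem}
\begin{proof}
Take the decomposition from Lemma~\ref{lem:dec}. Let $G^+$ have an edge $(u,v)$ of weight $d_G(u,v)$ whenever $u\ne v$ share a bag and this distance is finite. Its number of edges is at most the cost. Each DAG will consist of the edges of $G^+$ that go forward in some order, so it is dominating.

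Let $\prec$ sort the vertices by the depth of their homes, shallowest first. Fix a depth $j$. Let $V_0$ contain the vertices whose home has depth at most $j$. For $i=1,2$, let $V_i$ contain those whose home is in the subtree of the $i$th child of a node of depth $j$. We use four orders for this depth. For $i\in\{1,2\}$, list $V_i$ in decreasing order, then $V_0$ in increasing or decreasing order, and then $V_{3-i}$ in increasing order.

Let $P$ be a shortest $u$-$v$ path. Let $x$ be the lowest common ancestor of $\home(u)$ and $\home(v)$, and let $j$ be its depth. Choose $i$ with $u\in V_0\cup V_i$ and $v\in V_0\cup V_{3-i}$. By \eqref{eq:sep}, $P$ meets $B_x\subseteq V_0$. Let $a$ and $b$ be its first and last vertices in $B_x$. If $a\ne b$, order $V_0$ so that the edge $(a,b)$ goes forward.

All vertices of $P$ before $a$ have their homes under the $i$th child of $x$. Let $u=z_0\succ z_1\succ\dots\succ z_s=a$ be the successive $\prec$-minima along $P[u,a]$, and put $y=\home(z_l)$ for some $l<s$. The vertices strictly between $z_l$ and $z_{l+1}$ have homes at least as deep as $y$. Since consecutive vertices share a bag, these homes all lie in the subtree of $y$. Hence $z_{l+1}$ occurs in a bag of that subtree. Its home is no deeper than $y$, so $z_{l+1}\in B_y$. Thus $(z_l,z_{l+1})$ is a forward edge of $G^+$. The part $P[b,v]$ is symmetric. Together these edges form a $u$-$v$ path of the same length as $P$.
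\end{proof}

\section{Steiner DAG Covers for Digraphs with Bounded Treewidth}

With Steiner points, all depths of the decomposition can be handled by the same two DAGs.

\begin{theorem}\label{thm:tw}
Every $n$-vertex digraph of treewidth $\tw$ has a Steiner $(1,2,O(n\cdot\tw))$-DAG cover in which both DAGs have treewidth $O(\tw)$.
\end{theorem}

The theorem follows from Lemma~\ref{lem:dec} and the next lemma, which we will also apply to planar digraphs.

\begin{lemma}\label{lem:tour}
If $G$ has a tree decomposition of cost $\Gamma$ with bags of size at most $b$, then it has a Steiner $(1,2,O(\Gamma))$-DAG cover in which both DAGs have treewidth less than $7b$.
\end{lemma}
\begin{proof}
For each node $x$, create two sets $B_x^{\rm in}$ and $B_x^{\rm out}$ of Steiner points, each a copy of $B_x$. Let $V_x$ be the set of original vertices with home $x$. If $x$ has children $y,y'$, define a sequence and a set by
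\begin{align*}
\sigma(x)&=B_x^{\rm in},\ V_x,\ \sigma(y),\ \sigma(y'),\ B_x^{\rm out},\\
T_x&=B_x^{\rm in}\cup V_x\cup B_x^{\rm out}\cup B_y^{\rm in}\cup B_y^{\rm out}\cup B_{y'}^{\rm in}\cup B_{y'}^{\rm out}.
\end{align*}
At a leaf, omit the terms involving children. Let $\sigma$ be the sequence of the root.

Join every ordered pair of distinct elements of each $T_x$ by an edge. Its weight is the distance in $G$ between the vertices they represent, and it is omitted if that distance is infinite. Let $D_1$ contain the edges that go forward in $\sigma$, and let $D_2$ contain those that go backward. Both are DAGs, and both are dominating by the triangle inequality. The sets $T_x$ form a tree decomposition of each. As $|T_x|\le3|B_x|+2|B_y|+2|B_{y'}|$, the bounds on size and treewidth follow.

Let $P$ be a shortest $u$-$v$ path, and suppose that $u$ precedes $v$ in $\sigma$. Let $x_0,\dots,x_r$ be the tree path from $\home(u)$ to $\home(v)$, with highest node $x_s$. Applying \eqref{eq:sep} to successive suffixes of $P$ gives vertices $z_i\in B_{x_i}$ that occur on $P$ in this order, possibly with repetitions. Consider the sequence
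\[
u,\ z_0^{\rm out},\dots,z_{s-1}^{\rm out},\ z_{s+1}^{\rm in},\dots,z_r^{\rm in},\ v,
\]
where $z_i$ is copied at the node $x_i$. Consecutive elements lie in a common set $T_x$. The elements up to $z_{s-1}^{\rm out}$ increase in $\sigma$, and so do the elements from $z_{s+1}^{\rm in}$ on. The two elements at the junction lie in the same parts of $\sigma(x_s)$ as $u$ and $v$ respectively, so they increase as well. The sequence is therefore a path in $D_1$, and its length is $d_G(u,v)$. If $v$ precedes $u$, exchange ``in'' and ``out'' and use $D_2$.
\end{proof}

The size in Theorem~\ref{thm:tw} cannot be improved.

\begin{theorem}\label{thm:twlb}
Fix $g$. For all sufficiently large $\tw$ and all $n\ge\tw$, there is an $n$-vertex digraph of treewidth at most $\tw$ for which every Steiner $(1,g,\mu)$-DAG cover has $\mu=\Omega_g(n\cdot\tw)$.
\end{theorem}

The proof uses the fact that vertices which are close in a topological order can use only a small part of the DAG.

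\begin{lemma}\label{lem:window}
Let $D_1,\dots,D_g$ be DAGs with at most $s$ edges each, all containing a set $W$, and let $b\ge1$ be an integer. There is $U\subseteq W$ with $|U|\ge|W|/b^g$ such that, in each $D_i$, at most $s/b$ edges lie on paths between vertices of $U$.
\end{lemma}
\begin{proof}
Fix a topological order of $D_i$, and let $f_i(v)\in[0,s]$ count the edges whose tail precedes $v$. Cut $[0,s]$ into $b$ equal intervals. By pigeonhole, there is a set $U$ of the required size on which each $f_i$ stays in one interval. Let $u$ and $v$ be the first and last vertices of $U$ in $D_i$. An edge on a path between vertices of $U$ has its tail in $[u,v)$, and there are $f_i(v)-f_i(u)\le s/b$ such edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twlb}]
Take $X_0$ from Lemma~\ref{lem:exp} on $k=\Theta(\tw)$ vertices, with $3k\le\tw$. Call two vertices \emph{near} if their distance in $X_0$ is at most $r=\lceil c_0\log(2(4g)^g)\rceil$. Let $\Delta=14^{2r}$, which bounds the size of a ball of radius $2r$, and let $d=\lfloor k/(4\Delta^2)\rfloor$.

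Choose a maximal set $F\subseteq V(X_0)^2$ subject to two conditions. Each vertex occurs at most $d$ times in each coordinate, and no two pairs are within distance $2r$ in both coordinates. Then $|F|\ge dk/2$. Otherwise, fewer than $k/2$ vertices occur $d$ times in each coordinate. Pick $a$ that occurs fewer than $d$ times in the first. The second condition forbids $(a,b)$ for at most $\Delta^2d\le k/4$ vertices $b$, so some pair could be added.

The digraph has three vertices $a,a',a''$ for each $a\in V(X_0)$. It has unit edges $(u,a')$ and $(a'',u)$ whenever $u$ is near $a$. For each $(a,b)\in F$ it has an edge $(a',b'')$ of weight $w_{ab}\in(1,2)$. We choose these weights so that, together with $1$, they are linearly independent over $\Q$. If $(a,b)\in F$, $u$ is near $a$, $v$ is near $b$, and $u\ne v$, then $d_G(u,v)=2+w_{ab}$. Indeed, $u,a',b'',v$ is the only $u$-$v$ path with fewer than six edges.

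Apply Lemma~\ref{lem:window} to $W=V(X_0)$, with $4g$ intervals and $s=\mu+|F|+2\Delta k$. At most $0.1k$ vertices are not near $U$. So at least $|F|-0.2dk\ge0.6|F|$ pairs of $F$ have both coordinates near $U$. Each $u\in U$ is near both coordinates of at most one pair. Hence the distances within $U$ include $0.6|F|-k$ linearly independent numbers. All of them are sums of the weights of at most $s/4$ DAG edges. Thus $s\ge2.4|F|-4k$, which gives $\mu=\Omega_g(k^2)$.

Finally, take $\lfloor n/(3k)\rfloor$ disjoint copies and add isolated vertices. By domination, paths of one DAG that serve different copies are vertex-disjoint. The bounds for the copies therefore add up to at most $g\mu$.
\end{proof}

\section{Planar Digraphs}

In this section we prove our main result, which consists of the following two theorems.

\begin{theorem}\label{thm:planar}
Every $n$-vertex planar digraph has a Steiner $(1,2,O(n\log n))$-DAG cover. More generally, every $K_r$-minor-free digraph has a Steiner $(1,2,O(r^3n\log n))$-DAG cover.
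\end{theorem}

\begin{theorem}\label{thm:planarlb}
For all sufficiently large $n$, there is an $n$-vertex planar digraph of maximum degree $6$ for which every Steiner $(1,2,\mu)$-DAG cover has $\mu=\Omega(n\log n)$.
\end{theorem}

Theorem~\ref{thm:planar} follows from Lemmas~\ref{lem:dec} and~\ref{lem:tour}, since planar graphs are $K_5$-minor-free.

For Theorem~\ref{thm:planarlb} we use a grid in which every shortest path turns at most once, and its length records where it turns. The cover imposes an order on the vertices. If both ends of a shortest path lie in an interval of that order, then the DAG edges in that interval must record the turn. We show that, in any order, an average turn is recorded in $\Omega(\log n)$ disjoint intervals.

\paragraph{The grid.}
Let $V=\{z\in\mathbb{Z}_{\ge0}^3: z_1+z_2+z_3=k\}$ and $n=|V|=\binom{k+2}{2}$. Other values of $n$ are handled by adding isolated vertices. Indices are taken modulo $3$. An \emph{$i$-line} is the set of vertices with a given value of $z_i$. Put $a_i=e_{i+1}-e_{i+2}$, where $e_1,e_2,e_3$ are the unit vectors.

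Choose $3n$ numbers $\phi_i(z)\in(0,\frac1{8k})$ that, together with $1$, are linearly independent over $\Q$. Whenever $z,z+a_i\in V$, the digraph $G$ has the edge $(z,z+a_i)$, with weight
\[
k^2+z_i+\phi_i(z+a_i)-\phi_i(z).
\]
This is an orientation of the triangular grid, so it is planar and $|E|\le3n$.

\begin{lemma}\label{lem:geo}
Let $w,v\in V$ satisfy $w_i\ge v_i$ and $w_{i+1}\le v_{i+1}$. Let $u\in V$ be the vertex with $u_i=v_i$ and $u_{i+1}=w_{i+1}$. The shortest $w$-$v$ path goes from $w$ to $u$ in direction $a_{i+1}$, and then to $v$ in direction $a_i$. Consequently
\begin{equation}\label{eq:dist}
d_G(w,v)\in\mathbb{Z}+\phi_{i+1}(u)-\phi_{i+1}(w)+\phi_i(v)-\phi_i(u).
\end{equation}
\end{lemma}
\begin{proof}
The stated path has $l\le2k$ edges, and length at most $lk^2+2k^2+\frac14$. The only linear relation among the directions is $a_1+a_2+a_3=0$. So a $w$-$v$ path that uses direction $a_{i+2}$ has at least $l+3$ edges. Its length is at least $(l+3)(k^2-\frac1{8k})$, which is larger.

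Every other $w$-$v$ path makes the same $l$ steps in some order. Along it $z_i\ge u_i$ and $z_{i+1}\ge u_{i+1}$. So an $a_i$-step has integer part at least $k^2+u_i$, and an $a_{i+1}$-step has integer part at least $k^2+u_{i+1}$. Equality holds at every step only for the stated path. The $\phi$-terms change the length of each such path by at most $\frac14$.
\end{proof}

Every pair $w,v$ satisfies the hypothesis for some $i$, because the coordinates of $w-v$ sum to zero. So $G$ is strongly connected. When both inequalities in the lemma are strict, we call $(w,v)$ a \emph{bend of type $i$ at $u$}, with \emph{ends} $w$ and $v$.

\paragraph{Blocks and charges.}
Fix a Steiner $(1,2,\mu)$-DAG cover $D_1,D_2$ of $G$, and a topological order of each DAG. For distinct $u,v\in V$, one DAG contains a $u$-$v$ path and the other contains a $v$-$u$ path. So the two orders are opposite on $V$.

Number $V$ from $0$ to $n-1$ in the order of $D_1$, and let $h=\lceil\log n\rceil$. A \emph{block of level $j$} is a dyadic interval of $2^j$ positions in $\{0,\dots,2^h-1\}$. It contains the vertices in those positions. The blocks form a complete binary tree. A \emph{charge} is a triple $(u,i,A)$ such that $u$ lies in the sibling of the block $A$, and $A$ contains both ends of a bend of type $i$ at $u$.

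\begin{lemma}\label{lem:rank}
The number of charges is at most $3(|E(D_1)|+|E(D_2)|+2n)$.
\end{lemma}
\begin{proof}
Fix $i$. Consider the $\Q$-vector space with one coordinate for each edge of $D_1$, one for each edge of $D_2$, and two coordinates $z^-,z^+$ for each $z\in V$. Let a block $A$ \emph{own} the coordinates $z^\pm$ for $z\in A$, and the edges that lie on paths between vertices of $A$. A block owns everything that its sub-blocks own. Disjoint blocks own disjoint sets, since they occupy disjoint intervals of both topological orders.

For each charge $(u,i,A)$, choose a bend $(w,v)$ that witnesses it, and a $w$-$v$ path of length $d_G(w,v)$ in one of the DAGs. Let $q_{u,A}$ be the indicator vector of the edges of this path together with $w^-$ and $v^+$. It is supported on coordinates owned by $A$. It suffices to show that these vectors are linearly independent.

Define a $\Q$-linear map $\Lambda$ to $\mathbb{R}/\Q$ that sends each edge to its weight, $z^-$ to $\phi_{i+1}(z)$, and $z^+$ to $-\phi_i(z)$. By \eqref{eq:dist}, $\Lambda(q_{u,A})=\phi_{i+1}(u)-\phi_i(u)$. These values are linearly independent as $u$ ranges over $V$.

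Suppose that $\sum c_{u,A}q_{u,A}=0$ is a nontrivial relation. Choose $c_{u^*,A^*}\ne0$ with $A^*$ of the highest possible level, and restrict the relation to the coordinates owned by $A^*$. This keeps the terms with $A\subseteq A^*$ and removes the others. The blocks charged by $u^*$ are pairwise disjoint, so only one remaining term involves $u^*$. Applying $\Lambda$ gives $c_{u^*,A^*}=0$, a contradiction.
\end{proof}

\paragraph{Tame sets.}
Call $S\subseteq V$ \emph{tame} if the following holds for every $u\in S$ and every bend at $u$ with both ends in $S$: each block that contains both ends also contains $u$. The combinatorial core of the proof is that tame sets are polynomially sparse.

\begin{lemma}\label{lem:tame}
There is an absolute constant $\delta>0$ such that, for every numbering of $V$, every tame set has size $O(k^{2-\delta})$.
\end{lemma}

We first deduce the theorem, by showing that few charges would yield a large tame set.

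\begin{proof}[Proof of Theorem~\ref{thm:planarlb}]
Let $\kappa>0$ be a small constant, and suppose that there are at most $\kappa nh$ charges. Then at least $n/2$ vertices $u$ have at most $2\kappa h$ charges $(u,i,A)$.

Mark each pair consisting of a block and a line independently with probability $\kappa$. Let $S$ be the set of vertices $u$ such that
\begin{enumerate}
\item no pair consisting of a block containing $u$ and a line through $u$ is marked, and
\item for every charge $(u,i,A)$, the pair consisting of $A$ and the $i$-line through $u$ is marked.
\end{enumerate}
The set $S$ is tame. To see this, let $(w,v)$ be a bend of type $i$ at $u\in S$, and suppose that some block contains $w$ and $v$ but not $u$. The highest such block $A$ gives a charge $(u,i,A)$. So $A$ is marked together with the $i$-line through $u$. Both contain $v$, and hence $v\notin S$.

The two conditions involve different blocks. Since $h=2\log k+O(1)$,
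\[
\mathbb{E}|S|\ge\frac n2(1-\kappa)^{3(h+1)}\kappa^{2\kappa h}=\Omega(k^{2-\gamma}),
\qquad\text{where }\gamma=6\log\tfrac1{1-\kappa}+4\kappa\log\tfrac1\kappa .
\]
Choose $\kappa$ so that $\gamma<\delta$. For large $k$ this contradicts Lemma~\ref{lem:tame}. So there are more than $\kappa nh$ charges. Each DAG has at most $\mu+3n$ edges, and Lemma~\ref{lem:rank} gives $\mu=\Omega(n\log n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tame}}

Draw a vertex $u$ in \emph{column} $u_1$ and \emph{row} $u_2$, and call the $3$-lines \emph{diagonals}. Moving right along a diagonal also moves down. Let $S$ be tame. The three types of bends say that a block contains $u\in S$ whenever it contains two points of $S$ in one of these positions:
\begin{itemize}
\item[(a)] one above $u$ in its column, and one to the right of $u$ in its row;
\item[(b)] one below $u$ in its column, and one to the right of $u$ on its diagonal;
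\item[(c)] one to the left of $u$ in its row, and one to the left of $u$ on its diagonal.
\end{itemize}

Let $L$ be a sufficiently large absolute constant, and put
\[
M=2^L,\qquad N=2^{4L},\qquad K=N^{M+1},\qquad \beta=\frac1{NK},\qquad C=\beta^{-4}.
\]
Until Step~4 is complete, the constants hidden by $O(\cdot)$ do not depend on $L$. For a distribution $p$ on $S$, let $\ell(p)$ be the lowest level of a block containing its support. With $u\sim p$, define
\[
\Psi(p)=H(u\mid u_3)-C\cdot I(u_1;u_2)-\tfrac14\ell(p).
\]
We will prove that
\begin{equation}\label{eq:goal}
\Psi(p)\le4L\quad\text{for every distribution $p$ on $S$.}
\end{equation}
This implies the lemma. Let $p$ be uniform on $S$, and let $\lambda=\log(k+1)$. Then $H(u\mid u_3)\ge\log|S|-\lambda$, $I(u_1;u_2)\le2\lambda-\log|S|$, and $\ell(p)\le2\lambda+1$. So \eqref{eq:goal} gives
\[
(1+C)\log|S|\le(2C+\tfrac32)\lambda+4L+1,
\]
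and we may take $\delta=1/(2+2C)$.

The function $\Psi$ is upper semicontinuous, so it has a maximizer $p$. Suppose for contradiction that $\Psi(p)>4L$. Subsets of tame sets are tame, so we may replace $S$ by the support of $p$. We consider only columns and rows that meet $S$. Let $p_i$ be the distribution of $u_i$. We view $p$ and $\pi=p_1\times p_2$ as distributions on pairs (column, row).

Since $\ell(p)\ge H(u)\ge\Psi(p)>L$, the lowest block containing $S$ has $M$ descendants $L$ levels below it. We call their intersections with $S$ the \emph{classes}. The plan is to find a partition into rectangles that almost separates the classes and almost keeps the diagonals together. Conditioning on one of these rectangles will increase $\Psi$.

\paragraph{Step 1: consequences of maximality.}
A \emph{rectangle} is the product of any set of columns and any set of rows. Take a partition of all pairs (column, row) into rectangles. Let $Z$ be the part containing $u\sim p$, let $p_T$ be $p$ conditioned on the part $T$, and put $D_Z=\sum_Tp(T)\log\frac{p(T)}{\pi(T)}\ge0$. We claim that
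\begin{equation}\label{eq:max}
H(Z\mid u_3)\ \ge\ C\cdot D_Z+\tfrac14\sum_Tp(T)\bigl(\ell(p)-\ell(p_T)\bigr).
\end{equation}
Conditioning $\pi$ on a rectangle gives a product distribution $\pi_T$. So $D(p_T\|\pi_T)$ is at least the mutual information of $u_1$ and $u_2$ under $p_T$. The chain rule for $I(u_1;u_2)=D(p\|\pi)$ then gives $I(u_1;u_2)\ge D_Z+I(u_1;u_2\mid Z)$. Also $H(u\mid u_3)=H(Z\mid u_3)+H(u\mid u_3,Z)$. Substituting both into $\Psi(p)\ge\sum_Tp(T)\Psi(p_T)$ proves \eqref{eq:max}.

Every rectangle belongs to a partition into at most four rectangles. For that partition \eqref{eq:max} gives $D_Z\le2/C$. By Pinsker's inequality,
\begin{equation}\label{eq:qr}
|p(T)-\pi(T)|\le\beta^2\quad\text{for every rectangle }T.
\end{equation}

Next we show that each column and each row has probability less than $1/N$. Since $u_1$ and $u_2$ determine $u$, the quantity $\Psi(p)+\ell(p)/4$ is the mean of
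\[
\log\frac{p_3(u_3)\,p_1(u_1)^C\,p_2(u_2)^C}{p(u)^{1+C}} .
\]
Up to an additive constant, this expression is also the partial derivative of that quantity with respect to $p(u)$. Small perturbations within $S$ leave $\ell$ unchanged. So by maximality the expression is constant on $S$, and it exceeds $4L=\log N$. Writing $\alpha=1/(1+C)$, we obtain
\[
p(u)<N^{-\alpha}\,p_1(u_1)^{1-\alpha}\,p_3(u_3)^{\alpha}\,p_2(u_2)^{1-\alpha}.
\]
Sum this over the points of a column $c$. They have distinct rows and distinct diagonals, so H\"older's inequality gives $p_1(c)<N^{-\alpha}p_1(c)^{1-\alpha}$. Hence $p_1(c)<1/N$. Rows are symmetric.

Give each column $c$ the index $x(c)=\lfloor N\cdot p_1(\{c':c'<c\})\rfloor$, and define the index $y(r)$ of a row $r$ in the same way. Indices are nondecreasing and lie in $\{0,\dots,N-1\}$. The columns with a given index have probability at most $2/N$, and likewise for rows.

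\paragraph{Step 2: most diagonals stay in one class.}
Sample a diagonal from $p_3$, and then sample $v$ and $w$ independently from $p$ conditioned on it. Each of $v,w$ has distribution $p$. Fix distinct classes $J,J'$, and let $\mathcal{E}$ be the event that $v\in J$, $w\in J'$, and $v_1<w_1$. We show that $\Pr[\mathcal{E}]=O(1/N)$.

A \emph{cell} is the rectangle given by a pair of indices $(x,y)$. Call a cell \emph{active} if, with probability more than $\beta$, the event $\mathcal{E}$ holds and $v$ lies in the cell. Suppose that two active cells have the same value of $x+y$. Then one of them, the first, lies strictly above and to the left of the other.

Let $X$ be the set of columns taken by $v$ in outcomes of $\mathcal{E}$ with $v$ in the first cell. Let $Y$ be the set of rows taken by $w$ in outcomes of $\mathcal{E}$ with $v$ in the second cell. Then $p_1(X),p_2(Y)>\beta$, so by \eqref{eq:qr} there is a point $u\in S\cap(X\times Y)$. Thus $\mathcal{E}$ has outcomes $(v,w)$ and $(v',w')$ with
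\[
u_1=v_1<v'_1<w'_1\qquad\text{and}\qquad u_2=w'_2<v'_2<v_2 .
\]
Let $A$ be the lowest block containing $J$ and $J'$, with children $A_1\supseteq J$ and $A_2\supseteq J'$. By (a), applied at $u$ to $v$ and $w'$, we have $u\in A$. If $u\in A_2$, then (b), applied at $v$ to $u$ and $w$, gives $v\in A_2$. If $u\in A_1$, then (c), applied at $w'$ to $u$ and $v'$, gives $w'\in A_1$. Both conclusions are false.

So there are fewer than $2N$ active cells. By \eqref{eq:qr}, each has probability at most $4/N^2+\beta^2$. The inactive cells contribute at most $N^2\beta\le1/N$ to $\Pr[\mathcal{E}]$. This proves $\Pr[\mathcal{E}]=O(1/N)$.

Summing over pairs of classes, $v$ and $w$ lie in different classes with probability $O(M^2/N)$. Call a most likely class on a diagonal its \emph{main class}. Any probabilities $q_J$ summing to $1$ satisfy $\sum_Jq_J^2\le\max_Jq_J$. Therefore
\begin{equation}\label{eq:main}
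\Pr[\,u\text{ is not in the main class of its diagonal}\,]=O(M^2/N).
\end{equation}

\paragraph{Step 3: a partition into rectangles.}
For a class $J$, let $\tp_J(c)$ be the largest row index of a point of $J$ in column $c$. Let $\en_J(r)$ be the largest column index of a point of $J$ in row $r$. Each is $0$ if there is no such point. Define
\[
\core(J)=\{(c,r):\ y(r)<\tp_J(c)\ \text{ and }\ x(c)<\en_J(r)\}.
\]
By (a), every point of $S$ in $\core(J)$ belongs to $J$.

The \emph{profile} of a column $c$ consists of $x(c)$ and all the values $\tp_J(c)$. The profile of a row $r$ consists of $y(r)$ and all the values $\en_J(r)$. There are at most $K$ profiles of each kind. An \emph{atom} is the rectangle given by a column profile and a row profile. Each core is a union of atoms. By \eqref{eq:qr},
\begin{equation}\label{eq:atoms}
|p(T)-\pi(T)|\le K^2\beta^2\le1/N\quad\text{for every union of atoms }T.
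\end{equation}
A point $(c,r)\in J\setminus\core(J)$ has $y(r)=\tp_J(c)$ or $x(c)=\en_J(r)$. The pairs with this property form a union of atoms of $\pi$-measure at most $4/N$. Hence $p(J\setminus\core(J))\le5/N$.

Call a column or row \emph{common} if its profile has probability more than $\beta$. With probability at least $1-2K\beta=1-2/N$, both $u_1$ and $u_2$ are common. An atom of common columns and common rows contains a point of $S$, by \eqref{eq:qr}. It therefore lies in at most one core.

Let $P$ and $Q$ range over the dyadic intervals of $\{0,\dots,N-1\}$ that are the lower half of their parent. Write $P^+$ and $Q^+$ for the corresponding upper halves. For indices $a<b$ there is exactly one $P$ with $a\in P$ and $b\in P^+$. So each $(c,r)\in\core(J)$ determines unique intervals $P,Q$ with
\[
x(c)\in P,\quad \tp_J(c)\in Q^+,\qquad y(r)\in Q,\quad \en_J(r)\in P^+ .
\]
Let $T(J,P,Q)$ be the set of pairs of a common column and a common row that satisfy these four conditions. Two conditions concern only $c$ and two concern only $r$, so this is a rectangle. These rectangles are pairwise disjoint unions of atoms, and there are at most $MN^2$ of them.

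Complete them to a partition by adding each remaining atom as a separate part. The remaining atoms have total probability at most $(5M+2)/N\le\frac12$. For $T=T(J,P,Q)$, the distribution $p_T$ is supported in $J$, so $\ell(p_T)\le\ell(p)-L$. For every other part, $\ell(p_T)\le\ell(p)$. Thus \eqref{eq:max} gives, for this partition,
\begin{equation}\label{eq:low}
H(Z\mid u_3)\ge L/8 .
\end{equation}

\paragraph{Step 4: a diagonal meets few rectangles.}
We contradict \eqref{eq:low} by showing that $H(Z\mid u_3)=O(\log L)$. Fix a class $J$. For $(c,r)\in\core(J)$ with intervals $P,Q$, define
\begin{align*}
f(r,P)&=p_1(\{c':\ x(c')\in P,\ \tp_J(c')>y(r)\}),\\
f^*(r,P)&=p_1(\{c':\ x(c')\le\max P,\ \tp_J(c')>y(r)\}).
\end{align*}
Call $(c,r)$ \emph{bad} if $f(r,P)<L^{-3}f^*(r,P)+1/N$, or if the analogous inequality holds with the roles of rows and columns exchanged. Otherwise call it \emph{good}. The bad pairs form a union of atoms.

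In a fixed row $r$, at most $\log N=4L$ intervals $P$ occur. The pairs of $\core(J)$ in this row that have interval $P$ occupy columns of measure exactly $f(r,P)$. Moreover, $f^*(r,P)$ is at most the measure of all columns of $\core(J)$ in this row. The same holds with rows and columns exchanged. So the bad pairs have $\pi$-measure at most $8L(L^{-3}\pi(\core(J))+1/N)$. Now apply \eqref{eq:atoms}, use $p(\core(J))\le p(J)$, and sum over $J$. This gives
\begin{equation}\label{eq:bad}
\Pr[\,u\text{ is bad}\,]=O(L^{-2}).
\end{equation}

Consider the good points of $S\cap\core(J)$ on one diagonal. Suppose that their intervals $P$ include $P_1<\dots<P_s$, all of the same length. Choose one point for each, and let $f_j,f_j^*$ be its two values. These points move right along the diagonal, so their rows decrease. Hence the columns counted by $f^*_{j-1}$ are counted by $f_j^*$, and they are not counted by $f_j$. It follows that
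\[
f^*_{j-1}\le f_j^*-f_j\le(1-L^{-3})f_j^* .
\]
Since $f_1^*\ge1/N$ and $f_s^*\le1$, we get $s\le1+L^3\ln N=O(L^4)$. There are $4L$ possible lengths, so $O(L^5)$ intervals $P$ occur. By symmetry, $O(L^5)$ intervals $Q$ occur. These good points therefore lie in $O(L^{10})$ of the rectangles $T(J,P,Q)$.

To describe $Z$ given $u_3$, first say which of three cases holds.
\begin{enumerate}
\item The point $u$ is good and lies in some $T(J,P,Q)$, where $J$ is the main class of its diagonal. Then $Z$ has $O(L^{10})$ possible values.
\item The point $u$ lies in some $T(J,P,Q)$, but the first case fails. This has probability $O(L^{-2})$ by \eqref{eq:main} and \eqref{eq:bad}. Then $Z$ has at most $MN^2=2^{9L}$ possible values.
\item The point $u$ lies in one of the remaining atoms. This has probability $O(M/N)$. Then $Z$ has at most $K^2=2^{8L(M+1)}$ possible values.
\end{enumerate}
Consequently
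\[
H(Z\mid u_3)\le\log3+O(\log L)+O(L^{-2}\cdot L)+O(LM^2/N)=O(\log L).
\]
For large $L$ this contradicts \eqref{eq:low}. This proves \eqref{eq:goal} and the lemma. \qed

\section{General Digraphs}

Lemma~\ref{lem:window} also shows that a constant number of DAGs cannot have near-linear size on all sparse digraphs.

\begin{theorem}\label{thm:general}
There is an absolute constant $c>0$ such that the following holds for all fixed $t\ge1$ and $g\ge1$. For infinitely many $n$, there is an unweighted bidirected $n$-vertex graph of maximum degree at most $14$ for which every Steiner $(t,g,\mu)$-DAG cover has $\mu>n^{1+c/(tg)}$.
\end{theorem}
\begin{proof}
Take $X$, $X_0$, and $M$ from Lemma~\ref{lem:exp}, with $n$ large, and let $\gamma\ge c_1\log n$ be the girth of $X$. For each $M'\subseteq M$, let $G$ be the bidirected version of $X_0\cup M'$. Suppose that all these $2^{n/2}$ digraphs have covers with $\mu\le n^{1+c/(tg)}$. We will encode $M'$ in fewer than $n/2$ bits.

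Apply Lemma~\ref{lem:window} with $s=\lceil n^{1+c/(tg)}\rceil+14n$ and $b=\lfloor n^{2c/(tg)}\rfloor$, and shrink $U$ to size $\lceil n/b^g\rceil$. In each DAG, keep only the edges of weight at most $n$ that lie on paths between vertices of $U$. Round their weights up to multiples of $1/s$. The set $U$ and these subgraphs can be written in $O((|U|+gs/b)\log n)=o(n)$ bits.

For $u,u'\in U$, let $\hat d(u,u')$ be the smallest distance in one of these subgraphs. Then $\hat d(u,u')\ge d_G(u,u')$. Also $\hat d(u,u')\le t\cdot d_G(u,u')+1$ whenever $t\cdot d_G(u,u')\le n$.

Let $r=\lceil c_0\log(2b^g)\rceil\le(2c_0c/t)\log n+O(1)$. If $c$ is small enough in terms of $c_0$ and $c_1$, then $\gamma>(t+1)(2r+1)+1$. Consider $\{z,z'\}\in M$, and suppose that $z$ and $z'$ are within distance $r$ in $X_0$ of $u\in U$ and $u'\in U$ respectively. If $\{z,z'\}\in M'$, then $\hat d(u,u')\le t(2r+1)+1$. Otherwise $d_G(z,z')\ge\gamma-1$, and so
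\[
\hat d(u,u')\ge\gamma-1-2r>t(2r+1)+1 .
\]
Thus the encoding determines whether this edge belongs to $M'$.

By Lemma~\ref{lem:exp}, at most $0.1n$ edges of $M$ have an end farther than $r$ from $U$. We record one bit for each of them. The total is $0.1n+o(n)$ bits, a contradiction.
\end{proof}

\section{Discussion and Open Problems}

For exact covers by two DAGs, the bounds for planar, minor-free, and bounded treewidth digraphs are now tight up to constant factors. The following questions are not settled by our methods.

\begin{enumerate}
\item \textbf{More DAGs.} Theorem~\ref{thm:planarlb} is specific to two DAGs. By Lemma~\ref{lem:geo}, our grid is covered exactly by three of its own acyclic subgraphs, each omitting one direction. Does every planar digraph have a Steiner $(1,O(1),O(n))$-DAG cover?

\item \textbf{Approximation.} The proof of Theorem~\ref{thm:planarlb} uses exact distances and rationally independent weights. It leaves open whether two DAGs with $O_\eps(n)$ edges can achieve stretch $1+\eps$ on planar digraphs.

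\item \textbf{Planarity of the DAGs.} Theorem~\ref{thm:tw} preserves treewidth up to a constant factor, but the DAGs of Theorem~\ref{thm:planar} need not be planar. The planar part of Problem~2 in \cite{BCC26} remains open.

\item \textbf{General digraphs.} What is the best trade-off between $t$, $g$, and $\mu$? In particular, we do not know whether $O(\log n)$ DAGs with $m^{1+o(1)}$ extra edges and Steiner points can preserve all distances exactly.
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}

We use two separator theorems. Given $Y\subseteq U\subseteq V$, they provide sets $U_1\cup U_2=U$, with intersection $X$, such that no edge joins $U_1\setminus X$ to $U_2\setminus X$ and each of these two sets contains at most $\frac23|Y|$ vertices of $Y$. For treewidth $\tw$ one can take $|X|\le\kappa:=\tw+1$ \cite{RS86}. For $K_r$-minor-free graphs one can take $|X|\le c\sqrt{|U|}$ with $c=r^{3/2}$ \cite{AST90}. Put $n_0=100\kappa$ in the first case and $n_0=10^4c^2$ in the second.

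Each node of the decomposition is a pair $(U,R)$ with $R\subseteq U$, and the root is $(V,\emptyset)$. If $|U|\le n_0$, the node is a leaf with bag $U$. Otherwise, apply the separator theorem with $Y=U$ at even depth and with $Y=R$ at odd depth. The bag is $R\cup X$, and the children are $(U_i,(R\cap U_i)\cup X)$ for $i=1,2$.

By induction, the subtree of $(U,R)$ is a tree decomposition of $G[U]$ whose root bag contains $R$. Since $|X|\le|U|/100$, the size of $U$ shrinks by a factor of $0.68$ every two levels. So the depth is $O(\log n)$. Write $W=U\setminus R$. The sets $W$ shrink along root-to-leaf paths, and they are disjoint for nodes that are not ancestor and descendant.

\paragraph{Treewidth.} By induction, $|R|\le5\kappa$ at even depth and $|R|\le6\kappa$ at odd depth. So all bags have size $O(\kappa)$. The nodes with $|W|\ge\kappa$ form a subtree with at most $n/\kappa$ leaves. Both children of an internal node $(U,R)$ of even depth belong to this subtree, since each has $|W|\ge|U|/3-6\kappa\ge\kappa$. Hence there are at most $n/\kappa$ internal nodes of even depth. Every node other than the root is a child or grandchild of one of them. So there are $O(n/\kappa)$ nodes, and the cost is $O(n\kappa)$.

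\paragraph{Excluded minor.} Let $s_j^2$ be the sum of $|R|^2$ over the nodes of depth $j$. An internal node has $|U|\le2|W|+4|R|^2/n_0$, as one sees by comparing $|R|$ with $|U|/2$. Summing over the internal nodes of depth $j$ gives
\[
\sum|X|^2\le2c^2n+4\cdot10^{-4}s_j^2 .
\]
The sizes $r_i=|(R\cap U_i)\setminus X|$ satisfy $r_1^2+r_2^2\le\rho_j^2|R|^2$, where $\rho_j=1$ for even $j$ and $\rho_j=\sqrt{2/3}$ for odd $j$. The triangle inequality in $\ell_2$ now yields
\[
s_{j+1}\le\rho_js_j+\Bigl(2\sum|X|^2\Bigr)^{1/2}\le(\rho_j+0.03)s_j+2c\sqrt n .
\]
Two consecutive factors $\rho_j+0.03$ have product less than $0.9$, so $s_j=O(c\sqrt n)$ for all $j$. The squared bag size is at most $2|R|^2+2|X|^2$ at an internal node, and at most $2|R|^2+2n_0|W|$ at a leaf. Each depth therefore contributes $O(c^2n)$ to the cost. \qed

\end{document}
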